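\documentclass[a4paper, oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb, bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rpos}{\mathbb{R}_{>0}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\brk}[1]{\langle#1\rangle}

\begin{document}

\title[A short proof of Bekki's theorem]{A short proof of Bekki's theorem on conical zeta values and zeta values of totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bekki proved that the values at integers $k\geq 2$ of a partial zeta function of a totally real field, multiplied by the square root of the discriminant, lie in the rational span of the conical zeta values of finitely many algebraic cones. We derive this from Dirichlet's unit theorem and Euler's integral for the factorial. No fundamental domain for the units is needed: we take one large cone and divide by the number of times it meets each orbit.
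\end{abstract}

\maketitle

\section{Introduction}

\subsection{The conical zeta values}

A cone $C\subset\Rpos^n$ and an index $\bm k=(k_1,\dots,k_n)\in\Z_{\geq1}^n$ determine the series
\[
\zeta_C(\bm k):=\sum_{z\in C\cap\Z^n}\frac{1}{z_1^{k_1}\cdots z_n^{k_n}}.
\]
Its sum, if finite, is a \emph{conical zeta value} of weight $|\bm k|:=k_1+\dots+k_n$; see \cite{gpz}. The whole orthant gives products of Riemann zeta values, and the cone $0<z_1<\dots<z_n$ gives multiple zeta values. For every cone with rational generators, Terasoma \cite{terasoma} reduced these numbers to cyclotomic multiple zeta values. Bekki \cite{bekki} discovered that cones with algebraic generators lead to zeta values of number fields.

\subsection{Main result}

The purpose of this note is to give a simpler proof of his result.

\begin{thm}[Bekki \cite{bekki}; cf.~Theorem \ref{thm main}]\label{thm intro}
To a fractional ideal $\mfa$ of a totally real field $F$ of degree $n\geq1$ and discriminant $d_F$, one can attach algebraic cones $C_1,\dots,C_m\subset\Rpos^n$ such that the narrow partial zeta function satisfies
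\[
\zeta_{F,+}(\mfa^{-1},k)\in\frac{1}{\sqrt{d_F}}\sum_{i=1}^m\ \sum_{\bm k\in\Z_{\geq1}^n,\ |\bm k|=nk}\Q\,\zeta_{C_i}(\bm k)
\qquad\text{for every integer }k\geq2 .
\]
\end{thm}

The only earlier proof known to us is the one in \cite{bekki}. Its analytic part establishes the convergence of a partial Eisenstein series, builds from it an invariant differential form on an open subset of $\mathbb P^{n-1}(\mathbb C)$, and evaluates a period of that form in two ways by the Feynman parametrization. Its geometric part quotes two theorems: Shintani's theorem on polyhedral fundamental domains for the units \cite{shintani}, and the existence of smooth subdivisions from toric resolution of singularities \cite[Section 11.1]{cls}.

We keep Bekki's plan of unfolding an integral and evaluating it on smooth cones, and we simplify each of its three ingredients.
\begin{enumerate}
\item \emph{Shintani's theorem is not used.} Since rational coefficients are allowed, overlaps do no harm. Any sufficiently large rational simplicial cone $P$ inside the positive orthant will serve, once each point is weighted by the reciprocal of the number of points of its orbit in $P$.
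\item \emph{Triangulation and resolution of singular cones are not used.} We start from smooth cones and repeatedly cut them in two, so that they remain smooth at every step.
\item \emph{The analytic part reduces to Euler's integral} $\int_0^\infty t^{k-1}e^{-at}\,dt=(k-1)!/a^k$. All terms are nonnegative, so no convergence estimates or orientations are required.
\end{enumerate}
Apart from the basic properties of ideals as lattices and the convergence of the series defining $\zeta_{F,+}$, the only arithmetic input is Dirichlet's unit theorem.

\begin{rmk}
The individual devices are not new. Taking the Laplace transform of a Shintani decomposition, in order to expand $N(x)^{-k}$ as a sum over units, is due to Colmez \cite{colmez89}; see the introduction of \cite{colmez24}. Our identity \eqref{eqn unfold} is a weighted form of this. The related correspondence between subdivisions of cones and partial fractions is applied to conical zeta values in \cite{gpz}. Lemma \ref{lem cut} is an easy form, with no compatibility of faces required, of a subdivision result of De Concini and Procesi \cite{dcp}. Dividing a cut-off function by the sum of its translates is the usual way to make a partition of unity for a proper group action. What we add is the observation that a polyhedral cut-off gives a step function with rational values, that this suffices for Theorem \ref{thm intro}, and the resulting self-contained proof.
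\end{rmk}

Section \ref{sec main} contains the precise statement and the proof. Section \ref{sec example} works out two examples, one of them with overlaps.

\section{Main Theorem}\label{sec main}

\paragraph{Convention}
\begin{itemize}
\item Vectors in $\R^n$ are columns and are multiplied coordinatewise. We write $\brk{x,y}:=\sum_r x_ry_r$, $N(y):=\prod_r y_r$ and $V:=\Rpos^n$.
\item A basis $I=(v_1,\dots,v_n)$ of $\R^n$ is identified with the matrix with columns $v_j$, and $\tp I$ is its transpose.
\item For $\bm k\in\Z_{\geq1}^n$ we put $t^{\bm k-\one}:=\prod_j t_j^{k_j-1}$ and $(\bm k-\one)!:=\prod_j(k_j-1)!$. Sums over $\bm k$ always run over $\Z_{\geq1}^n$.
\item $\chi_X$ is the indicator function of a set $X$. Null sets are those of Lebesgue measure zero.
\end{itemize}

\subsection{Cones and lattices}

All our cones are open and simplicial, of the form
\[
C_I:=IV=\Rpos v_1+\dots+\Rpos v_n
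\]
for a basis $I=(v_1,\dots,v_n)$ of $\R^n$. Such a cone is \emph{totally positive} if it lies in $V$. It is \emph{$E$-rational}, for a subfield $E\subset\R$, if the $v_j$ can be taken in $E^n$, and \emph{algebraic} if $E$ can be taken algebraic over $\Q$. It is \emph{smooth} for a given lattice if $I$ can be taken to be a $\Z$-basis of that lattice.

Let $F$ be a totally real field with embeddings $\tau_1,\dots,\tau_n\colon F\to\R$, and let $F'\subset\R$ be the compositum of their images. Through $(\tau_1,\dots,\tau_n)$ we view $F$ as a dense subring of $\R^n$. On $F$, the function $N$ is the norm and $\brk{x,y}$ is the trace form. For $X\subset\R^n$ put $X_+:=X\cap V$.

A fractional ideal $\mfa$ is a lattice in $\R^n$ of covolume $\sqrt{d_F}\,N\mfa$. Its dual lattice $\mfa^*$ with respect to $\brk{-,-}$ lies in $F$, because the trace form is nondegenerate. By duality, every $\Z$-basis $I$ of $\mfa^*$ satisfies
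\begin{equation}\label{eqn dual}
\tp I\,\mfa=\Z^n,\qquad |\det I|=\frac{1}{\sqrt{d_F}\,N\mfa}.
\end{equation}

Let $U:=(\OF^\times)_+$ be the group of totally positive units. Dirichlet's unit theorem says that the coordinatewise logarithm maps $U$ onto a full lattice in the hyperplane $\sum_r y_r=0$. Hence
\begin{equation}\label{eqn dirichlet}
V=\Rpos\cdot U\cdot K\quad\text{for some compact set }K\subset V .
\end{equation}

\subsection{Statement of the main theorem}

We normalize the partial zeta function as in \cite{bekki}:
\[
\zeta_{F,+}(\mfa^{-1},s):=\sum_{x\in\mfa_+/U}N(x)^{-s}\qquad(\operatorname{Re}s>1).
\]

\begin{thm}\label{thm main}
For every $F$ and $\mfa$ there are totally positive $F'$-rational cones $C_1,\dots,C_m$ with the following property. For each integer $k\geq2$, the series $\zeta_{C_i}(\bm k)$ with $|\bm k|=nk$ converge, and
\[
\zeta_{F,+}(\mfa^{-1},k)=\frac1{\sqrt{d_F}}\sum_{i=1}^m\sum_{|\bm k|=nk}q_{i,\bm k}\,\zeta_{C_i}(\bm k)
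\]
for some positive rational numbers $q_{i,\bm k}$.
\end{thm}

The cones and the coefficients are made explicit in \eqref{eqn main formula}.

\subsection{A partition of unity by smooth cones}

\begin{lem}\label{lem cut}
Let $B\subset F^\times$ be finite. Up to a null set, $\R^n$ is a finite disjoint union of cones $C_I$, with $I$ a $\Z$-basis of $\mfa^*$, on each of which every form $\brk{\beta,-}$, $\beta\in B$, has constant sign.
\end{lem}

\begin{proof}
Start with the $2^n$ cones obtained from one $\Z$-basis of $\mfa^*$ by changing signs. Constancy of sign passes to subcones, so it is enough to subdivide one cone $C_I$, $I=(v_1,\dots,v_n)$, for one $\beta$. After multiplying $\beta$ by a positive integer, the numbers $a_j:=\brk{\beta,v_j}$ are integers, not all zero. If no two of them have opposite signs, there is nothing to do.

Otherwise let $a_p>0$ be the largest and $a_q<0$ the smallest. The hyperplane $t_p=t_q$ cuts $C_I=\{\sum_j t_jv_j\mid t_j>0\}$ into two cones. They belong to the two $\Z$-bases obtained from $I$ by putting $v_p+v_q$ in place of $v_p$ or of $v_q$. In both, one of $a_p,a_q$ is replaced by $a_p+a_q$, which lies strictly between them. So either $\max_j a_j-\min_j a_j$ decreases, or it is unchanged and fewer of the $a_j$ equal the maximum or the minimum. We conclude by lexicographic induction on these two nonnegative integers.
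\end{proof}

\begin{prop}\label{prop unity}
There are $\Z$-bases $I_1,\dots,I_m$ of $\mfa^*$ consisting of totally positive elements, and positive integers $\mu_1,\dots,\mu_m$, such that
\begin{equation}\label{eqn unity}
\sum_{u\in U}\sum_{i=1}^m\frac1{\mu_i}\,\chi_{uC_{I_i}}(y)=1\qquad\text{for almost all }y\in V.
\end{equation}
\end{prop}

\begin{proof}
Take $K$ as in \eqref{eqn dirichlet}. Choose $\alpha_1,\dots,\alpha_n\in F_+$ so close to the standard basis vectors that $A=(\alpha_1,\dots,\alpha_n)$ is invertible and $A^{-1}K\subset V$. This is possible because $F_+$ is dense in the open set $V$ and $K$ is compact. Then $P:=C_A$ satisfies $K\subset P\subset V$. If $\beta_1,\dots,\beta_n\in F$ is the basis dual to $A$, then $P$ is defined by the inequalities $\brk{\beta_j,y}>0$. For $y\in V$ put
\[
\mu(y):=\#\{u\in U\mid uy\in P\}.
\]
This function is $U$-invariant. By \eqref{eqn dirichlet} every orbit meets $P$, so $\mu\geq1$.

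Let $c\geq1$ bound the ratios between any two coordinates of any one $\alpha_j$. Then $y_r/y_s\leq c$ for all $y\in P$ and all $r,s$. If $y$ and $uy$ both lie in $P$, it follows that $u_r/u_s\leq c^2$. Since $N(u)=1$, some $u_s$ is at most $1$, and so $u$ belongs to
\[
S:=U\cap(0,c^2]^n .
\]
The set $S$ is finite because $\OF$ is a lattice. Thus $\mu$ is finite on $P$, hence on $V$, and for $y\in P$ the value $\mu(y)$ depends only on the signs of the numbers $\brk{\beta_j,uy}=\brk{u\beta_j,y}$ with $u\in S$ and $1\leq j\leq n$.

Apply Lemma \ref{lem cut} to these elements $u\beta_j$. As $1\in S$, each resulting cone is contained in $P$ or disjoint from it. Let $C_{I_1},\dots,C_{I_m}$ be those contained in $P$. Their generators lie in $\overline P\setminus\{0\}\subset V$, and $\mu$ has a constant value $\mu_i$ on $C_{I_i}$. Therefore $\sum_i\mu_i^{-1}\chi_{C_{I_i}}=\chi_P/\mu$ almost everywhere on $V$. Since $U$ is countable, the left side of \eqref{eqn unity} is almost everywhere equal to $\sum_{u\in U}\chi_P(u^{-1}y)/\mu(y)=1$.
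\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm main}]
Take $I_i$ and $\mu_i$ as in Proposition \ref{prop unity}, and set
\[
C_i:=\tp I_i\,V .
\]
The entries of $I_i$ are positive elements of $F'$, so $C_i$ is totally positive and $F'$-rational. By \eqref{eqn dual}, the map $x\mapsto\tp I_ix$ is a bijection from $\mfa_+$ onto $C_i\cap\Z^n$.

Let $k\geq2$. The polynomial $N(I_it)$ is the norm form of $F/\Q$ in the basis $I_i$, so its coefficients are rational. It is also a product of $n$ linear forms all of whose coefficients are positive. Hence
\[
N(I_it)^{k-1}=\sum_{|\bm k|=nk}c_{i,\bm k}\,t^{\bm k-\one}\qquad\text{with every }c_{i,\bm k}\in\Q_{>0}.
\]

All summands and integrands below are nonnegative, so sums and integrals may be interchanged freely. For $x\in\mfa_+$, Euler's integral in each coordinate and \eqref{eqn unity} give
\begin{equation}\label{eqn unfold}
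\frac{((k-1)!)^n}{N(x)^k}
=\int_V N(y)^{k-1}e^{-\brk{x,y}}\,dy
=\sum_{i=1}^m\frac1{\mu_i}\sum_{u\in U}\int_{C_{I_i}}N(y)^{k-1}e^{-\brk{ux,y}}\,dy .
\end{equation}
Here we substituted $uy$ for $y$ in the integral over $uC_{I_i}$, which preserves $N(y)$ and $dy$. As $x$ runs over representatives of $\mfa_+/U$ and $u$ over $U$, the product $ux$ runs once over $\mfa_+$. Summing \eqref{eqn unfold} and then putting $y=I_it$ and $z=\tp I_ix$, we get
\begin{align*}
((k-1)!)^n\,\zeta_{F,+}(\mfa^{-1},k)
&=\sum_{i=1}^m\frac1{\mu_i}\sum_{x\in\mfa_+}\int_{C_{I_i}}N(y)^{k-1}e^{-\brk{x,y}}\,dy\\
&=\sum_{i=1}^m\frac{|\det I_i|}{\mu_i}\sum_{|\bm k|=nk}c_{i,\bm k}\sum_{z\in C_i\cap\Z^n}\int_V t^{\bm k-\one}e^{-\brk{z,t}}\,dt .
\end{align*}
By Euler's integral again, the last integral is $(\bm k-\one)!/(z_1^{k_1}\cdots z_n^{k_n})$. With \eqref{eqn dual} this yields
\begin{equation}\label{eqn main formula}
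\zeta_{F,+}(\mfa^{-1},k)=\frac{1}{((k-1)!)^n\sqrt{d_F}\,N\mfa}\sum_{i=1}^m\frac1{\mu_i}\sum_{|\bm k|=nk}(\bm k-\one)!\,c_{i,\bm k}\,\zeta_{C_i}(\bm k).
\end{equation}
The left side is finite and every coefficient on the right is positive, so each $\zeta_{C_i}(\bm k)$ converges.
\end{proof}

\begin{rmk}
The computation applies to any $I_i$ and $\mu_i$ with the properties listed in Proposition \ref{prop unity}. When all $\mu_i=1$, \eqref{eqn main formula} is the explicit formula of \cite{bekki}. That form can also be extracted from our construction. Distinct units have distinct first coordinates, so each finite set $Uy\cap P$ has exactly one point with the smallest first coordinate. A point $y\in P$ is that point if and only if $uy\notin P$ for all $u\in S$ with $u_1<1$. This condition holds everywhere or nowhere on each $C_{I_i}$. The cones on which it holds satisfy \eqref{eqn unity} with all weights equal to $1$.
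\end{rmk}

\section{Examples}\label{sec example}

In both examples $n=2$ and $\mfa=\OF$. If $\varepsilon$ generates $U$ and $v\in F_+$, the $U$-translates of $C_{(v,\varepsilon v)}$ tile $V$ up to countably many rays. This makes \eqref{eqn unity} easy to check.

\subsection{The case of $F=\Q(\sqrt5)$}

Let $\theta=(1+\sqrt5)/2$. Then $\varepsilon=\theta^2$ generates $U$, and $\mfa^*=\OF/\sqrt5$ has the totally positive basis $I=(\theta/\sqrt5,\ \theta^{-1}/\sqrt5)$. Its two members have ratio $\varepsilon$, so \eqref{eqn unity} holds with $m=\mu_1=1$. We have
\[
N(It)=\tfrac15(t_1^2+3t_1t_2+t_2^2),\qquad C:=\tp I\,V=\{z\in V\mid\theta^{-2}<z_1/z_2<\theta^2\}.
\]
The narrow class number is one, and \eqref{eqn main formula} at $k=2$ recovers Bekki's identity
\[
\zeta_{\Q(\sqrt5)}(2)=\frac1{5\sqrt5}\bigl(2\zeta_C(3,1)+3\zeta_C(2,2)+2\zeta_C(1,3)\bigr).
\]

\subsection{The case of $F=\Q(\sqrt3)$}

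Here $d_F=12$, the unit $\varepsilon=2+\sqrt3$ generates $U$, and $\mfa^*=\frac12\Z+\frac{\sqrt3}6\Z$. Put $w=\frac12$ and $v_\pm=\frac12\pm\frac{\sqrt3}6$, so that $v_+=\varepsilon v_-$. The cone $P=C_{(v_-,\varepsilon w)}$ meets every orbit. Up to two rays it is the union of the smooth cones with bases
\[
I_1=(w,v_-),\qquad I_2=(w,v_+),\qquad I_3=(\varepsilon w,\varepsilon v_-),
\]
and $(\mu_1,\mu_2,\mu_3)=(2,1,2)$. All three bases give the same polynomial and the same cone:
\[
N(I_it)=\tfrac1{12}(3t_1^2+6t_1t_2+2t_2^2),\qquad C:=\tp I_i\,V=\{z\in V\mid |z_2-z_1|<z_1/\sqrt3\}.
\]
Since $\sum_i\mu_i^{-1}=2$, formula \eqref{eqn main formula} at $k=2$ reads
\[
\zeta_{F,+}(\OF,2)=\frac1{6\sqrt3}\bigl(3\zeta_C(3,1)+3\zeta_C(2,2)+2\zeta_C(1,3)\bigr).
\]

\end{document}
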